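\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\brt}{\bar{\theta}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nld}[1]{\|#1\|_{L^2}}
\newcommand{\nhu}[1]{\|#1\|_{H^1}}
\newcommand{\nli}[1]{\|#1\|_{L^\infty}}

\begin{document}

\title[An elementary proof of the stability of N\'eel walls]
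{An elementary proof of the nonlinear stability of static N\'eel walls
in ferromagnetic thin films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Capella, Melcher, Morales, and Plaza proved that the static $180$-degree
N\'eel wall is orbitally stable, with an exponential rate, under the reduced
wave-type dynamics of a ferromagnetic thin film. This paper gives a short
proof of their theorem from Taylor's formula, a Hardy inequality, and two
energy identities. These show that the distance from a solution to a suitably
recentered wall is halved in a fixed time. The proof uses no spectral theory,
compactness argument, or modulation equation, and it takes from the literature
only the existence of a monotone wall profile.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{secintro}

The magnetization of a ferromagnet, whose motion is described by the
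Landau-Lifshitz-Gilbert (LLG) equation, tends to form nearly uniform domains
with thin transition layers between them. In a soft thin film the typical
layer is the \emph{N\'eel wall}, across which the magnetization turns through
$180$ degrees in the plane of the film (see Hubert and Sch\"afer
\cite{HuSch98}). Its profile was analyzed by Melcher \cite{Melc03} and by
Chermisi and Muratov \cite{ChMu13}. Capella, Melcher, and Otto \cite{CMO07}
derived from the LLG equation a damped, nonlocal wave equation for the in-plane
magnetization, of which the N\'eel wall is a static solution.

It is natural to ask whether a wall recovers its shape after a small
disturbance. For the local models of nanowires this was shown by Carbou and
Labb\'e \cite{CarLab06} and, by modulation and energy estimates, by C\^ote and
Ignat \cite{CoIg22}. For the N\'eel wall the question was settled by Capella,
Melcher, Morales, and Plaza \cite{CMMP24}. They start from a spectral gap for
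the Hessian of the energy, obtained in \cite{CMO07}. They then locate the
spectrum of the linearized flow through a compactness theorem for nonlocal
commutators, prove resolvent bounds, apply the Lumer-Phillips and
Gearhart-Pr\"uss theorems, and conclude with an abstract result on nonlinear
stability. This analysis underlies the later work on moving walls
\cite{CMMP25} and on time-periodic walls \cite{CLMMP26}. The latter paper
revisits the linear problem in the inner product defined by the Hessian, and
again takes the spectral gap as an input.

The purpose of this paper is to prove the stability theorem of \cite{CMMP24}
by a direct calculation. Two observations make this possible. First, over a
time interval of fixed length the solution can be compared with a \emph{fixed}
translate of the wall, so the position of the wall never has to be
differentiated. Second, at the end of the interval we are then free to choose
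the new translate by the simplest rule: we center it at a zero of the phase.
For this choice the coercivity of the energy follows by completing a square,
and the nonlocal part of the quadratic term can be discarded because of its
sign. No estimate from \cite{CMMP24} or \cite{CMO07} is assumed.

The ingredients have well-known antecedents. The positivity of the Hessian on
functions that vanish at the center of the wall is due to Capella, Melcher, and
Otto \cite[Lemma 3]{CMO07}; the part of it that we need is proved again in
Section \ref{seccoercive}. Adding to the energy a multiple of the product of
displacement and velocity is a classical device for damped equations (see
Haraux and Zuazua \cite{HaZu88} and Alvarez \cite{Alv00}). Restarting a slow
decay estimate under a quadratic growth condition is familiar in convex
optimization \cite{NNG19}, and updating the reference equilibrium at each step
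is in the spirit of Allard and Almgren \cite{AlAl81}. Related convergence
results for damped gradient systems with non-isolated equilibria are due to
Haraux and Jendoubi \cite{HaJe15}, under a \L ojasiewicz inequality, and to
Aujol \emph{et al.} \cite{ADLR24}, for convex potentials with quadratic growth.
Our contribution is to combine these ideas into a short proof for the N\'eel
wall.

\subsection*{Plan of the paper}
Section \ref{secprel} presents the model, the wall profile, and the theorem.
Section \ref{secstrategy} outlines the argument. The static estimates for the
energy are proved in Section \ref{secenergy}, and the estimate for solutions in
Section \ref{secdecay}. Section \ref{secstability} iterates the latter to prove
Theorem \ref{maintheorem}.

\subsection*{Notations}
All functions are real valued. We write $L^2$ and $H^1$ for $L^2(\R)$ and
$H^1(\R)$, $\ip{\cdot}{\cdot}$ for the product of $L^2$, and a prime for
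$\partial_x$. The norm of $H^1$ is given by $\nhu{u}^2=\nld{u}^2+\nld{u'}^2$,
so that $\nli{u}\le\nhu{u}$. The letter $C$ denotes positive constants that
depend at most on the damping coefficient $\nu$.

\section{Preliminaries and main result}
\label{secprel}

\subsection{The reduced model}
Let $\cT:=1+(-\Delta)^{1/2}$ be the Fourier multiplier with symbol $1+|\xi|$.
It is symmetric, it commutes with translations and with $\partial_x$, and
Plancherel's theorem gives
\begin{equation}
\label{propT}
\ip{\cT f}{f}\ge\nld{f}^2,\qquad \nld{\cT f}\le\nld{f}+\nld{f'},
\qquad f\in H^1.
\end{equation}
In the normalization of \cite{CMMP24}, the energy of the in-plane magnetization
$(\cos\theta,\sin\theta)$ and its gradient are
\[
\cE(\theta)=\tfrac12\nld{\theta'}^2+\tfrac12\ip{\cT\cos\theta}{\cos\theta},
\qquad
\nabla\cE(\theta)=-\theta''-\sin\theta\,\cT\cos\theta .
\]
For a fixed $\nu>0$, the phase $\theta=\theta(x,t)$ evolves according to
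\begin{equation}
\label{dyneq}
\left\{\
\begin{aligned}
&\partial_t^2\theta+\nu\partial_t\theta+\nabla\cE(\theta)=0,
\qquad \theta(\pm\infty,t)=\pm\pi/2,\\
&\theta(\cdot,0)=\theta_0,\qquad \partial_t\theta(\cdot,0)=v_0 .
\end{aligned}
\right.
\end{equation}

\subsection{The static N\'eel wall}
The following existence statement, which defines the wall, is the only result
that we quote. It is contained in \cite[Theorem 1]{ChMu13}, taken with zero
applied field, thin film parameter equal to $2$, and angle
$\vartheta=\pi/2-\theta$; see also \cite{CMO07,Melc03}.

\begin{proposition}[the static N\'eel wall's phase]
\label{propwall}
Up to translations, $\cE$ has a unique minimizer $\brt$ among the phases that
differ by an element of $H^1$ from a smooth function equal to $\pm\pi/2$ near
$\pm\infty$. It is smooth and strictly increasing, has range $(-\pi/2,\pi/2)$,
and solves $\nabla\cE(\brt)=0$.
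\end{proposition}

We normalize $\brt(0)=0$ and set
\[
\brt_a:=\brt(\cdot+a),\qquad s:=\sin\brt,\qquad c:=\cos\brt,\qquad h:=\cT c .
\]
Thus $\brt'\in L^2$, $c\in H^1$, and the static equation reads
\begin{equation}
\label{ELeq}
\brt''=-sh .
\end{equation}

\begin{lemma}
\label{lemwall}
The constants $L:=\nhu{\brt'}$ and $M:=\nli{h}$ are finite, and there are
$\kappa,\mu>0$ such that, for all $x,a,b\in\R$,
\begin{gather}
\brt'(x)^2+s(x)^2\ge\kappa,\qquad |\brt(x)|\ge\mu\min\{|x|,1\},
\label{lower}\\
\nhu{\brt_a-\brt_b}\le L|a-b| .
\label{shift}
\end{gather}
\end{lemma}

\begin{proof}
Since $h\in L^2$, equation \eqref{ELeq} gives $\brt'\in H^1\subset L^\infty$.
Hence $c''=-s\brt''-c(\brt')^2\in L^2$ and $h\in H^1\subset L^\infty$. Both
$\brt$ and $0$ solve the ordinary differential equation $y''=-h(x)\sin y$, so
$\brt'(0)\ne0$ by uniqueness. Together with the strict monotonicity of $\brt$,
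this implies \eqref{lower}. Finally, \eqref{shift} follows from
$\brt_a-\brt_b=\int_b^a\brt'(\cdot+\sigma)\,d\sigma$.
\end{proof}

\subsection{Main result}
By a \emph{global solution} we mean a distributional solution of \eqref{dyneq}
in the energy space, that is, with
\[
\theta-\brt\in C([0,\infty);H^1)\cap C^1([0,\infty);L^2).
\]
In view of \eqref{shift}, translating a global solution in space, or forward in
time, produces another one.

\begin{theorem}[Orbital stability of the static N\'eel wall]
\label{maintheorem}
For every $\nu>0$ there are constants $\varepsilon,C,\omega>0$ with the
following property. If $\theta$ is a global solution of \eqref{dyneq} and
\[
\nhu{\theta_0-\brt}+\nld{v_0}\le\rho\qquad\text{for some }\rho\in(0,\varepsilon],
\]
then there is a shift $\delta\in\R$, with $|\delta|\le C\rho$, such that
\[
\nhu{\theta(\cdot,t)-\brt(\cdot+\delta)}+\nld{\partial_t\theta(\cdot,t)}
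\le C\rho\,e^{-\omega t}\qquad\text{for all }t\ge0 .
\]
\end{theorem}

\begin{remark}
Taking $\rho=\varepsilon$ gives the main theorem of \cite{CMMP24}. There, the
data are restricted to those for which a global solution exists; Remark
\ref{remexistence} shows that this is no restriction. We do not recover the
description of the spectrum obtained in \cite{CMMP24}, and we make no attempt
to optimize $\omega$.
\end{remark}

\section{Strategy of the proof}
\label{secstrategy}

We measure the distance from a solution to the translated wall $\brt_a$ by
\[
N_a(t):=\nhu{\theta(\cdot,t)-\brt_a}+\nld{\partial_t\theta(\cdot,t)} .
\]
The proof has three steps.
\begin{enumerate}
\item[(a)] Near the wall, the excess energy controls the squared distance to
the translate that is centered at a zero of $\theta$ (Section \ref{secenergy}).
\item[(b)] The total excess energy is nonincreasing, and its time integral is
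bounded by $CN_0(0)^2$ up to a cubic error. It therefore decays like $1/t$ for
as long as that error is negligible (Section \ref{secdecay}).
\item[(c)] By (a) and (b), after a fixed time the distance to a nearby
translate is at most half of the initial distance. We restart from that
translate and sum a geometric series (Section \ref{secstability}).
\end{enumerate}

\section{The energy around the static N\'eel wall's phase}
\label{secenergy}

Throughout this section $u\in H^1$, $\theta=\brt+u$, and $z:=\cos\theta-c$. We
define
\[
\cG(\theta):=2\big(\cE(\theta)-\cE(\brt)\big),\qquad
\cF(u):=\sin\theta\,\cT z+(\sin\theta-s)h .
\]
By \eqref{ELeq} we have $\nabla\cE(\theta)=-u''-\cF(u)$. The difference between
$\cG(\theta)$ and $\ip{\nabla\cE(\theta)}{u}$, which would vanish for a
quadratic energy, is
\[
\cR(u):=\cG(\theta)-\nld{u'}^2+\ip{\cF(u)}{u} .
\]
We prove two results about these quantities.

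\begin{proposition}
\label{propexpansion}
For every $u\in H^1$,
\begin{gather}
\nld{u'}^2-M\nld{u}^2\le\cG(\theta)\le C\nhu{u}^2,
\label{Gbounds}\\
|\cR(u)|\le C\nhu{u}^3 .
\label{Rbound}
\end{gather}
\end{proposition}

\begin{proposition}
\label{propcoercive}
There is $r>0$ such that, whenever $\nhu{u}\le r$, some $a\in\R$ satisfies
\[
|a|\le C\nhu{u},\qquad \nhu{\theta-\brt_a}^2\le C\,\cG(\theta).
\]
In particular, $\cG(\theta)\ge0$.
\end{proposition}

\subsection{Expansion of the energy}
Expanding the squares in $\cE$ and using $\ip{\brt'}{u'}=\ip{h}{su}$, which
follows from \eqref{ELeq}, we obtain the exact formula
\begin{equation}
\label{Gformula}
\cG(\theta)=\nld{u'}^2+\ip{\cT z}{z}+2\ip{h}{z+su}.
\end{equation}
Since $z=-\int_{\brt}^{\theta}\sin\sigma\,d\sigma$, Taylor's formula and the
error bound for the trapezoidal rule give, pointwise,
\begin{equation}
\label{taylor}
\begin{aligned}
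|z+su|&\le\tfrac12u^2, &\qquad |2(z+su)+cu^2|&\le\tfrac13|u|^3,\\
|z+u\sin\theta|&\le\tfrac12u^2, &\qquad |2z+(s+\sin\theta)u|&\le\tfrac16|u|^3 .
\end{aligned}
\end{equation}
Also, for $\theta_1,\theta_2\in\brt+H^1$ and $w=\theta_1-\theta_2$ we have
$|\cos\theta_1-\cos\theta_2|\le|w|$ and
$|(\cos\theta_1-\cos\theta_2)'|\le|w'|+|\theta_2'||w|$. Therefore,
\begin{equation}
\label{coslip}
\nhu{\cos\theta_1-\cos\theta_2}\le(1+\nld{\theta_2'})\nhu{\theta_1-\theta_2}.
\end{equation}
With \eqref{propT}, this shows that $\nld{\cT z}\le C\nhu{u}$ and that
$\cF:H^1\to L^2$ is Lipschitz on bounded sets.

\begin{proof}[\bf Proof of Proposition \ref{propexpansion}]
In \eqref{Gformula} we have $0\le\ip{\cT z}{z}\le C\nhu{u}^2$, and
$|2\ip{h}{z+su}|\le M\nld{u}^2$ by \eqref{taylor}. This proves \eqref{Gbounds}.
Next, \eqref{Gformula} and the definition of $\cF$ yield
\[
\cR(u)=\ip{\cT z}{z+u\sin\theta}+\ip{h}{2z+(s+\sin\theta)u}.
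\]
By the second line of \eqref{taylor},
\[
|\cR(u)|\le\tfrac12\nld{\cT z}\nli{u}\nld{u}+\tfrac16M\nli{u}\nld{u}^2
\le C\nhu{u}^3 . \qedhere
\]
\end{proof}

\subsection{Coercivity}
\label{seccoercive}
We use the following Hardy inequality (cf. \cite[Lemma 3]{CMO07}).

\begin{lemma}
\label{lemhardy}
If $u\in H^1$ and $u(0)=0$, then
$\displaystyle\int_\R\big((u')^2-chu^2\big)\,dx\ge\int_\R(\brt')^2u^2\,dx$.
\end{lemma}

\begin{proof}
Since $ch$ and $\brt'$ are bounded, by density we may assume that
$u\in C_c^\infty(\R\setminus\{0\})$. The function $s$ vanishes only at the
origin, and $s''=c\brt''-s(\brt')^2=-(ch+(\brt')^2)s$ by \eqref{ELeq}. Put
$p=s'/s$, so that $p'+p^2=s''/s$. An integration by parts gives
\[
0\le\int_\R(u'-pu)^2\,dx=\int_\R\big((u')^2+(p'+p^2)u^2\big)\,dx
=\int_\R\big((u')^2-chu^2-(\brt')^2u^2\big)\,dx. \qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{propcoercive}]
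First, suppose that $u(0)=0$ and $\nli{u}\le r_0:=\kappa/(2+2M)$. The first
line of \eqref{taylor} gives
\[
z^2\ge s^2u^2-|u|^3,\qquad 2h(z+su)\ge-chu^2-M|u|^3 .
\]
We insert these bounds and $\ip{\cT z}{z}\ge\nld{z}^2$ into \eqref{Gformula},
and apply Lemma \ref{lemhardy} and \eqref{lower}:
\[
\cG(\theta)\ge\int_\R\big((\brt')^2+s^2-(1+M)|u|\big)u^2\,dx
\ge\frac{\kappa}{2}\nld{u}^2 .
\]
By \eqref{Gbounds}, it follows that
\begin{equation}
\label{pinned}
\nhu{u}^2\le\cG(\theta)+(1+M)\nld{u}^2\le C\,\cG(\theta).
\end{equation}

Now fix $0<r<\mu$ with $(1+L/\mu)r\le r_0$, and let $u$ be any function with
$\nhu{u}\le r$. The phase $\theta$ is continuous with limits $\pm\pi/2$, so
$\theta(-a)=0$ for some $a\in\R$. Then $|\brt(-a)|=|u(-a)|\le\nhu{u}<\mu$, and
\eqref{lower} gives $|a|\le\nhu{u}/\mu$. The function $w:=\theta(\cdot-a)-\brt$
vanishes at the origin and, by \eqref{shift},
\[
\nli{w}\le\nhu{w}=\nhu{\theta-\brt_a}\le\nhu{u}+L|a|\le r_0 .
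\]
Thus \eqref{pinned} applies to $w$. Since the energy is translation invariant,
$\cG(\brt+w)=\cG(\theta)$, and the result follows.
\end{proof}

\section{Perturbation equation and energy decay}
\label{secdecay}

Let $\theta=\brt+u$ be a global solution and let $v=\partial_tu$. The goal of
this section is the following estimate, in which $r$ is the constant of
Proposition \ref{propcoercive}.

\begin{proposition}
\label{propmain}
There is $A\ge1$, depending only on $\nu$, with the following property. For
each $t\ge0$ with $N_0(t)\le r$ there is $a\in\R$ such that $|a|\le AN_0(t)$
and
\begin{equation}
\label{mainest}
N_0(t)^2+t\,N_a(t)^2\le A^2\Big(N_0(0)^2+\int_0^tN_0(\sigma)^3\,d\sigma\Big).
\end{equation}
\end{proposition}

\subsection{The perturbation equation}
In terms of $u$, problem \eqref{dyneq} becomes
\begin{equation}
\label{perteq}
\partial_t^2u-u''=f,\qquad f:=\cF(u)-\nu v\in C([0,\infty);L^2).
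\end{equation}

\begin{remark}
\label{remexistence}
The free wave equation generates a $C_0$-group on $H^1\times L^2$. The map
$(u,v)\mapsto\cF(u)-\nu v$ from this space to $L^2$ is Lipschitz on bounded
sets, and it grows at most linearly because
$\nld{\cF(u)}\le\nld{\cT z}+M\nld{u}\le C\nhu{u}$. Hence the contraction
principle applied to Duhamel's formula, together with Gronwall's inequality,
gives a unique global solution for all data in $(\brt+H^1)\times L^2$. This
fact is not used below.
\end{remark}

\subsection{Two identities}
We introduce the functionals
\[
\cH:=\cG(\theta)+\nld{v}^2,\qquad
\cV:=2\,\cG(\theta)+\nld{v}^2+\nld{v+\nu u}^2 .
\]

\begin{lemma}
\label{lemidentities}
The functions $\cH$ and $\cV$ are continuously differentiable in time, with
\[
\frac{d\cH}{dt}=-2\nu\nld{v}^2,\qquad
\frac{d\cV}{dt}=2\nu\big(\cR(u)-\cH\big).
\]
\end{lemma}

\begin{proof}
Multiplying \eqref{perteq} by $2v$ and by $u$ gives the usual identities for
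the linear wave equation,
\begin{equation}
\label{linid}
\frac{d}{dt}\big(\nld{u'}^2+\nld{v}^2\big)=2\ip{f}{v},\qquad
\frac{d}{dt}\ip{u}{v}=\nld{v}^2-\nld{u'}^2+\ip{f}{u}.
\end{equation}
(To justify them in the energy space, mollify \eqref{perteq} in $x$, integrate
the identities in time, and remove the mollifier.)

The function $z=\cos\theta-c$ is continuous in $H^1$ by \eqref{coslip}. It is
differentiable in $L^2$, with $\partial_tz=-v\sin\theta$, because for the
increment $w=u(t+k)-u(t)$ the Taylor remainder has norm at most
$\frac12\nli{w}\nld{w}=o(k)$. By the symmetry of $\cT$ we have
$\ip{\cT z_1}{z_1}-\ip{\cT z_2}{z_2}=\ip{\cT(z_1+z_2)}{z_1-z_2}$, so these two
facts allow us to differentiate \eqref{Gformula}:
\[
\frac{d}{dt}\big(\cG(\theta)-\nld{u'}^2\big)
=2\ip{\cT z}{\partial_tz}+2\ip{h}{\partial_tz+sv}=-2\ip{\cF(u)}{v}.
\]
Adding the first identity in \eqref{linid} proves the formula for $\cH$. By the
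definition of $\cR$, the second identity in \eqref{linid} reads
\[
\frac{d}{dt}\Big(\ip{u}{v}+\frac{\nu}{2}\nld{u}^2\Big)
=\nld{v}^2-\cG(\theta)+\cR(u).
\]
Since $\cV=2\cH+2\nu\big(\ip{u}{v}+\frac{\nu}{2}\nld{u}^2\big)$, the formula
for $\cV$ follows.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{propmain}]
We integrate the identity for $\cV$ and use that $\cH$ is nonincreasing. With
\eqref{Gbounds} and \eqref{Rbound}, this gives
\[
\cV(t)+2\nu t\,\cH(t)\le\cV(0)+2\nu\int_0^t\cR(u(\sigma))\,d\sigma
\le C\Big(N_0(0)^2+\int_0^tN_0(\sigma)^3\,d\sigma\Big).
\]
It remains to bound the left-hand side from below. Since $N_0(t)\le r$,
Proposition \ref{propcoercive} provides $a$ with $|a|\le CN_0(t)$ and
$N_a(t)^2\le C\,\cH(t)$. It also shows that $\cG(\theta)\ge0$ at time $t$, so
each of the three terms of $\cV(t)$ is at most $\cV(t)$. Hence, at time $t$,
\[
\nld{v}^2\le\cV,\qquad \nu^2\nld{u}^2\le2\cV,\qquad
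\nld{u'}^2\le\cG(\theta)+M\nld{u}^2\le C\,\cV,
\]
where we used \eqref{Gbounds}. Thus $N_0(t)^2\le C\,\cV(t)$, and
\eqref{mainest} follows.
\end{proof}

\section{Nonlinear (orbital) stability}
\label{secstability}

With $A$ and $r$ as in Proposition \ref{propmain}, we fix
\[
\tau:=8A^2,\qquad
\varepsilon:=\min\Big\{\frac{r}{2A},\frac{1}{8A^3\tau}\Big\},\qquad
\omega:=\frac{\ln2}{\tau}.
\]

\begin{lemma}
\label{lemhalving}
Suppose that $N_b(t_0)\le\rho$ for some $b\in\R$, $t_0\ge0$, and
$\rho\in(0,\varepsilon]$. Then $N_b\le2A\rho$ on $[t_0,t_0+\tau]$, and there is
$a\in\R$ such that
\[
|a-b|\le2A^2\rho,\qquad N_a(t_0+\tau)\le\rho/2 .
\]
\end{lemma}

\begin{proof}
Replacing $\theta$ by the solution $\theta(x-b,t+t_0)$, we may assume that
$b=0$ and $t_0=0$. Suppose that $t\le\tau$ and that $N_0\le2A\rho$ on $[0,t]$.
Then $N_0(t)\le r$, and Proposition \ref{propmain} gives $a$ with
$|a|\le2A^2\rho$ and
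\begin{equation}
\label{bootstrap}
N_0(t)^2+t\,N_a(t)^2\le A^2\big(\rho^2+8A^3\tau\rho^3\big)\le2A^2\rho^2 .
\end{equation}
In particular, $N_0(t)<2A\rho$. Because $N_0$ is continuous and
$N_0(0)<2A\rho$, it cannot reach the value $2A\rho$ on $[0,\tau]$. Therefore
\eqref{bootstrap} holds at $t=\tau$, where it gives
$N_a(\tau)^2\le2A^2\rho^2/\tau=\rho^2/4$.
\end{proof}

\subsection{Proof of Theorem \ref{maintheorem}}
By hypothesis, $N_0(0)\le\rho\le\varepsilon$. Starting from $a_0=0$, we apply
Lemma \ref{lemhalving} successively at the times $n\tau$, $n=0,1,2,\dots$, with
$2^{-n}\rho$ in place of $\rho$. This produces shifts $a_n$ with
$N_{a_n}(n\tau)\le2^{-n}\rho$ and
\[
|a_{n+1}-a_n|\le2A^2\,2^{-n}\rho,\qquad
N_{a_n}\le2A\,2^{-n}\rho\quad\text{on }[n\tau,(n+1)\tau].
\]
Hence $a_n$ converges to some $\delta\in\R$, with
$|a_n-\delta|\le4A^2\,2^{-n}\rho$. In particular, $|\delta|\le4A^2\rho$. For
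$t\in[n\tau,(n+1)\tau]$ we have $2^{-n}\le2e^{-\omega t}$, and \eqref{shift}
yields
\[
N_\delta(t)\le N_{a_n}(t)+L|a_n-\delta|\le(4A+8A^2L)\,\rho\,e^{-\omega t}.
\]
This proves the theorem. \qed

\begin{thebibliography}{CLMMP26}

\bibitem[AA81]{AlAl81}
W.~K. Allard and F.~J. Almgren, Jr., \emph{On the radial behavior of minimal
surfaces and the uniqueness of their tangent cones}, Ann. of Math. (2)
\textbf{113} (1981), 215--265.

\bibitem[Alv00]{Alv00}
F.~Alvarez, \emph{On the minimizing property of a second order dissipative
system in Hilbert spaces}, SIAM J. Control Optim. \textbf{38} (2000),
1102--1119.

\bibitem[ADLR24]{ADLR24}
J.-F. Aujol, C.~Dossal, H.~Labarri\`ere, and A.~Rondepierre, \emph{Heavy ball
momentum for non-strongly convex optimization}, arXiv:2403.06930 (2024).

\bibitem[CLMMP26]{CLMMP26}
A.~Capella, V.~Linse, C.~Melcher, L.~Morales, and R.~G. Plaza,
\emph{Time-periodic oscillating N\'eel walls in ferromagnetic thin films},
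arXiv:2602.11420 (2026).

\bibitem[CMMP24]{CMMP24}
A.~Capella, C.~Melcher, L.~Morales, and R.~G. Plaza, \emph{Nonlinear stability
of static N\'eel walls in ferromagnetic thin films}, Arch. Ration. Mech. Anal.
\textbf{248} (2024), doi:10.1007/s00205-024-02074-9; arXiv:2309.04432.

\bibitem[CMMP25]{CMMP25}
A.~Capella, C.~Melcher, L.~Morales, and R.~G. Plaza, \emph{Stability of moving
N\'eel walls in ferromagnetic thin films}, J. Nonlinear Sci. \textbf{35}
(2025), article 83.

\bibitem[CMO07]{CMO07}
A.~Capella, C.~Melcher, and F.~Otto, \emph{Wave-type dynamics in ferromagnetic
thin films and the motion of N\'eel walls}, Nonlinearity \textbf{20} (2007),
2519--2537.

\bibitem[CL06]{CarLab06}
G.~Carbou and S.~Labb\'e, \emph{Stability for static walls in ferromagnetic
nanowires}, Discrete Contin. Dyn. Syst. Ser. B \textbf{6} (2006), 273--290.

\bibitem[CM13]{ChMu13}
M.~Chermisi and C.~B. Muratov, \emph{One-dimensional N\'eel walls under applied
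external fields}, Nonlinearity \textbf{26} (2013), 2935--2950; arXiv:1303.6375.

\bibitem[CI22]{CoIg22}
R.~C\^ote and R.~Ignat, \emph{Asymptotic stability of precessing domain walls
for the Landau-Lifshitz-Gilbert equation in a nanowire with
Dzyaloshinskii-Moriya interaction}, arXiv:2202.01005 (2022).

\bibitem[HJ15]{HaJe15}
A.~Haraux and M.~A. Jendoubi, \emph{The convergence problem for dissipative
autonomous systems: classical methods and recent advances}, Springer, 2015.

\bibitem[HZ88]{HaZu88}
A.~Haraux and E.~Zuazua, \emph{Decay estimates for some semilinear damped
hyperbolic problems}, Arch. Ration. Mech. Anal. \textbf{100} (1988), 191--206.

\bibitem[HS98]{HuSch98}
A.~Hubert and R.~Sch\"afer, \emph{Magnetic domains: the analysis of magnetic
microstructures}, Springer, 1998.

\bibitem[Mel03]{Melc03}
C.~Melcher, \emph{The logarithmic tail of N\'eel walls}, Arch. Ration. Mech.
Anal. \textbf{168} (2003), 83--113.

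\bibitem[NNG19]{NNG19}
I.~Necoara, Yu.~Nesterov, and F.~Glineur, \emph{Linear convergence of first
order methods for non-strongly convex optimization}, Math. Program.
\textbf{175} (2019), 69--107.

\end{thebibliography}

\end{document}
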